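\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Foliation by critical capacitors]{A short construction of the foliation of an asymptotically flat end by critical capacitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fall, Minlend and Ratzkin that an asymptotically flat end is foliated by boundaries of critical capacitors. It consists of two explicit first variations at the flat metric and an application of the implicit function theorem. The leading coefficient of the metric at infinity must be nonzero. This condition is used, but not stated, in the original paper, and we show by an example that the theorem is false without it.
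\end{abstract}

\maketitle

\section{Introduction}

A foliation by hypersurfaces that solve a geometric equation provides an asymptotically flat end with a natural radial coordinate. Ye \cite{Ye} and Huisken and Yau \cite{HY} constructed foliations by spheres of constant mean curvature, and Eichmair and Koerber \cite{EK} later gave a short construction under general asymptotics. Fall, Minlend and Ratzkin \cite{FMR}, building on \cite{FM}, treated a nonlocal analogue in which the Newton capacity takes the place of area.

A compact subset $K$ of a Riemannian manifold $(M,g)$ is called a \emph{critical capacitor} if, for some constant $\Lambda$, there is a classical solution of
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta_g u=0 & \text{in } M\setminus K,\\
u=1 & \text{on } \partial K,\\
u\to 0 & \text{at infinity},\\
\partial u/\partial\eta=\Lambda & \text{on } \partial K,
\end{cases}
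\end{equation}
where $\eta$ is the unit normal pointing into $K$. This is the Euler--Lagrange equation of capacity under a volume constraint. Jauregui \cite{J} calls such boundaries Bernoulli surfaces.

We work in the setting of \cite{FMR}. Thus $(M,g)$ is smooth of dimension $n\ge3$, the complement of a compact subset of $M$ is identified with the exterior of the unit ball $\B\subset\R^n$, and there
\begin{equation}\label{eq:metric}
g_{ij}(y)=(1+\sigma|y|^{1-n})\delta_{ij}+h_{ij}(y),\qquad
\partial^\beta h_{ij}=\cO(|y|^{-n-|\beta|})\quad\text{for }|\beta|\le4 .
\end{equation}

\begin{thm}[Fall, Minlend and Ratzkin]\label{thm:main}
Suppose that \eqref{eq:metric} holds with $\sigma\neq0$. Then there are $\rho_0>1$ and compact sets $K_\rho$, $\rho\ge\rho_0$, for which \eqref{eq:problem} has a solution with
\[
\Lambda=C(\rho,\sigma,n):=\frac{n-2}{\rho}+\frac{(n-2)(n-3)}{2\rho^n}\,\sigma .
\]
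The hypersurfaces $\partial K_\rho$, $\rho>\rho_0$, form a smooth foliation of $M\setminus K_{\rho_0}$, and they stay within a bounded distance of the spheres $|y|=\rho$.
\end{thm}

The condition $\sigma\ne0$ does not appear in the statement of \cite[Theorem 1]{FMR}, but the proof needs it: Section 6 there inverts a multiple of $\sigma$. The sets $K_\rho$ of a foliation exhaust $M$, so our second result shows that the conclusion can fail when $\sigma=0$. Theorem \ref{thm:main} therefore covers every value of $\sigma$ for which the original statement is true.

\begin{thm}\label{thm:zero}
For every $n\ge3$ there are a metric on $\R^n$ satisfying \eqref{eq:metric} with $\sigma=0$ and a compact set $Q$ such that no critical capacitor with $\cC^2$ boundary contains $Q$.
\end{thm}

The proof in \cite{FMR} expands the metric, the Laplacian, an approximate solution, the unit normal and the normal derivative, with remainders. It then solves two projected equations in turn, and differentiates the resulting radial graphs to get a foliation. We keep its ansatz, which goes back to Ye \cite{Ye}: translate a large sphere, perturb it at relative order $\rho^{1-n}$, and divide the equation by $\rho^{1-n}$. We also keep its weighted spaces, which come from \cite{PR}, and its use of the Kelvin transform.

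The rest is replaced by three observations. First, the Neumann datum is a smooth function of the metric, so the division can be done exactly and none of the expansions is needed. (The metric is likewise treated as a variable in \cite{EK}.) Second, the divided equation has an invertible linearization in the translation and the perturbation taken together, so no reduction to finite dimensions is needed. Third, that equation is $\cC^1$ in $\eps=\rho^{-1/2}$ up to $\eps=0$, which makes the foliation property immediate. We use no result of \cite{FMR}, and from elliptic theory only the maximum principle and Schauder theory \cite{GT}.

In Section \ref{sec:reform} we move the problem to a fixed domain, and in Section \ref{sec:prelim} we check that it depends differentiably on the data. Section \ref{sec:linear} contains the two first variations. We solve the equation in Section \ref{sec:nonlinear} and obtain the foliation in Section \ref{sec:foliation}. Appendix \ref{sec:zero}, which is independent of the rest, proves Theorem \ref{thm:zero}.

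\section{Reformulation on a fixed domain}\label{sec:reform}

Write $r=|x|$, $\theta=x/r$, $\Ss=\partial\B$ and $E=\{r\ge1\}$. We regard metrics as matrices, so that $I$ is the flat metric, and we write $\Delta_0$ for its Laplacian. Fix $\alpha\in(0,1)$ and a function $\chi\in\cC^\infty_c([1,\infty))$ equal to $1$ near $1$. To $w\in\cC^{2,\alpha}(\Ss)$ we associate the vector field
\[
W(x)=\chi(r)\,w(\theta)\,\theta .
\]

Let $\rho$ be large, $\tau\in\R^n$ small and $w$ bounded, and put
\[
t=\rho^{1-n},\qquad \Psi(x)=\tau+x+tW(x).
\]
The map $x+tW$ is increasing along each ray. Hence $\rho\Psi$ is a diffeomorphism from $E$ onto the closed exterior of the hypersurface
\begin{equation}\label{eq:X}
X(\theta)=\rho\big(\tau+(1+t\,w(\theta))\,\theta\big),\qquad\theta\in\Ss .
\end{equation}
By \eqref{eq:metric} we have $g(\rho x)=I+t\,m(x)$, where
\[
m(x)=\sigma|x|^{1-n}I+q(x),\qquad q(x)=\rho^{n-1}h(\rho x).
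\]
Since $D\Psi=I+t\,DW$, the rescaled pullback of $g$ is exactly
\[
\rho^{-2}(\rho\Psi)^*g=D\Psi^T(I+t\,m\circ\Psi)\,D\Psi=I+tk,
\]
where
\begin{equation}\label{eq:k}
k=DW+DW^T+t\,DW^TDW+D\Psi^T(m\circ\Psi)\,D\Psi .
\end{equation}

For a metric $\gamma$ on $E$ close to $I$, let $u_\gamma$ be the $\gamma$-harmonic function that equals $1$ on $\Ss$ and tends to $0$ at infinity (see Lemma \ref{lem:N}). As $u_\gamma$ is constant on $\Ss$, its derivative along the $\gamma$-unit normal pointing into $\B$ is
\begin{equation}\label{eq:N}
N(\gamma)=-(\gamma^{ij}\theta_i\theta_j)^{1/2}\,\partial_ru_\gamma\big|_{\Ss}.
\end{equation}
In particular $u_I=r^{2-n}$ and $N(I)=n-2$. The compact set bounded by \eqref{eq:X} admits a solution of \eqref{eq:problem} with $\Lambda=C(\rho,\sigma,n)$ if and only if $N(I+tk)=\rho\,C(\rho,\sigma,n)$, that is,
\begin{equation}\label{eq:goal}
\frac{N(I+tk)-N(I)}{t}=c_0,\qquad c_0:=\frac{(n-2)(n-3)}{2}\,\sigma .
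\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted spaces}
Let $\cC^{j,\alpha}_\nu$ be the space of functions, vector fields or matrices on $E$ with finite norm
\[
\sup_{s\ge1}\,s^{-\nu}\,\|u(s\,\cdot)\|_{\cC^{j,\alpha}(\{1\le r\le2\})}.
\]
Weights add under multiplication, and differentiation lowers the weight by one. In particular $\cC^{1,\alpha}_0$, which means weight $\nu=0$, is a Banach algebra.

\begin{lem}\label{lem:N}
The maps $\gamma\mapsto u_\gamma\in\cC^{2,\alpha}_{-1/2}$ and $\gamma\mapsto N(\gamma)\in\cC^{1,\alpha}(\Ss)$ are well defined and smooth for metrics $\gamma$ near $I$ in $\cC^{1,\alpha}_0$.
\end{lem}

\begin{proof}
Consider
\[
P_\gamma:\cC^{2,\alpha}_{-1/2}\to\cC^{0,\alpha}_{-5/2}\times\cC^{2,\alpha}(\Ss),\qquad P_\gamma u=(\Delta_\gamma u,\,u|_\Ss).
\]
The maximum principle shows that $P_I$ is injective. To see that it is onto, solve the Dirichlet problem with the given data on $1<r<R$, with value zero on $r=R$. Since $\Delta_0r^{-1/2}=-\frac{2n-5}{4}r^{-5/2}$, the solutions are bounded by a multiple of $r^{-1/2}$ independent of $R$. By the Schauder estimates on rescaled annuli, a subsequence converges as $R\to\infty$ to a solution in $\cC^{2,\alpha}_{-1/2}$.

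The coefficients of $\Delta_\gamma=\gamma^{ij}\partial_i\partial_j-\gamma^{ij}\Gamma_{ij}^l\partial_l$ are smooth functions of $\gamma$ with values in $\cC^{0,\alpha}_0$ and $\cC^{0,\alpha}_{-1}$ respectively. So near $I$ the operator $P_\gamma$ is invertible and $u_\gamma=P_\gamma^{-1}(0,1)$ is smooth in $\gamma$. By \eqref{eq:N}, so is $N(\gamma)$.
\end{proof}

\subsection{Dependence on the parameters}
From now on $\rho=\eps^{-2}$, where $\eps$ is small and of either sign.

\begin{lem}\label{lem:k}
For small $\eps$ and $\tau$ and bounded $w$, the matrix \eqref{eq:k} extends across $\eps=0$ to a $\cC^1$ function of $(\eps,\tau,w)$ with values in $\cC^{1,\alpha}_0$. Moreover
\begin{equation}\label{eq:k0}
k=DW+DW^T+\sigma|x+\tau|^{1-n}I+\cO(\eps^2).
\end{equation}
\end{lem}

\begin{proof}
Since $t=\eps^{2n-2}$, the displacement $Z=\tau+tW\in\cC^{2,\alpha}_0$ is a polynomial in $(\eps,\tau,w)$. So it suffices to study $m(x+Z(x))$ as a function of $\eps$ and of a small $Z\in\cC^{2,\alpha}_0$. From \eqref{eq:metric} and $\partial_\eps=-2\eps^{-1}\rho\,\partial_\rho$ we get, for $\eps\ne0$ and $|x|\ge\frac12$,
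\[
|\partial_\eps^j\partial_x^\beta q|\le c\,|\eps|^{2-j}\,|x|^{-n-|\beta|},\qquad j+|\beta|\le4 .
\]
Hence the derivatives of $m$ in $(\eps,x)$ of order at most two, evaluated at $x+Z(x)$, are bounded in $\cC^{1,\alpha}_0$. By Taylor's formula, $(\eps,Z)\mapsto m(x+Z)$ is $\cC^1$ for $\eps\ne0$. The term $\sigma|x+Z|^{1-n}I$ does not involve $\eps$. The term $q(x+Z)$ is $\cO(\eps^2)$ and its differential is $\cO(\eps)$, so its extension by zero is $\cC^1$. Now \eqref{eq:k0} can be read off from \eqref{eq:k}.
\end{proof}

\section{Linear analysis of the Neumann datum}\label{sec:linear}

Let $\phi_w=P_I^{-1}(0,w)$ be the decaying harmonic extension of $w\in\cC^{2,\alpha}(\Ss)$ to $E$, and set
\[
Lw=-\partial_r\phi_w|_\Ss-(n-1)w .
\]
We need the differential $N'(I)$ in two directions.

\begin{lem}\label{lem:var}
For $w\in\cC^{2,\alpha}(\Ss)$ and $Y=\la\tau,\theta\ra$,
\begin{align}
N'(I)[DW+DW^T]&=(n-2)Lw,\label{eq:var1}\\
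N'(I)[r^{-n}Y\,I]&=-\frac{(n-2)(n^2-1)}{2(2n-1)}\,Y.\label{eq:var2}
\end{align}
\end{lem}

\begin{proof}
Let $\gamma_s$ be a curve of metrics with $\gamma_0=I$, and let a dot denote $d/ds$ at $s=0$. The derivative $\dot u$ of $u_{\gamma_s}$ decays and vanishes on $\Ss$, and \eqref{eq:N} gives
\begin{equation}\label{eq:Ndot}
N'(I)[\dot\gamma]=-\partial_r\dot u-\tfrac{n-2}{2}\,\dot\gamma(\theta,\theta)\quad\text{on }\Ss .
\end{equation}

First let $\gamma_s$ be the pullback of $I$ by $x+sW$. Then $\dot\gamma=DW+DW^T$, and $\dot\gamma(\theta,\theta)=2\la\partial_rW,\theta\ra=0$ on $\Ss$. The function $u_{\gamma_s}-|x+sW|^{2-n}$ is $\gamma_s$-harmonic and vanishes for $s=0$. So its derivative $\dot u+(n-2)\chi r^{1-n}w$ is harmonic, and by its boundary values it equals $(n-2)\phi_w$. Thus $\dot u=(n-2)(\phi_w-r^{1-n}w)$ near $\Ss$, and \eqref{eq:Ndot} gives \eqref{eq:var1}.

Next let $\gamma_s=(1+sf)I$ with $f=r^{-n}Y$. Differentiating the equation $\dv\big((1+sf)^{(n-2)/2}\nabla u_{\gamma_s}\big)=0$, we find
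\[
\Delta_0\dot u=-\tfrac{n-2}{2}\la\nabla f,\nabla r^{2-n}\ra=-\tfrac{n(n-2)^2}{2}\,r^{-2n}Y .
\]
Since $\Delta_0(r^aY)=(a-1)(a+n-1)r^{a-2}Y$, the solution is
\[
\dot u=\frac{n(n-2)^2}{2(n-1)(2n-1)}\,\big(r^{1-n}-r^{2-2n}\big)Y .
\]
So \eqref{eq:Ndot} equals $-\frac{n-2}{2}\big(\frac{n(n-2)}{2n-1}+1\big)Y$, which is \eqref{eq:var2}.
\end{proof}

Let $V$ be the space of linear functions on $\Ss$, and let $\cC^{j,\alpha}_\perp(\Ss)$ consist of the functions in $\cC^{j,\alpha}(\Ss)$ that are $L^2$-orthogonal to $V$.

\begin{lem}\label{lem:L}
We have $L1=-1$, and $L:\cC^{2,\alpha}_\perp(\Ss)\to\cC^{1,\alpha}_\perp(\Ss)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $v$ be the harmonic extension of $w$ to $\B$. Then $\phi_w(x)=r^{2-n}v(x/r^2)$, so $Lw=\partial_rv-w$. Thus $L$ is symmetric and acts on spherical harmonics of degree $\ell$ as multiplication by $\ell-1$. Its kernel is therefore $V$, and its range is orthogonal to $V$.

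For every $b\in\cC^{1,\alpha}(\Ss)$, the Robin problem $\Delta_0v=0$ in $\B$, $\partial_rv+v=b$ on $\Ss$ has a unique solution in $\cC^{2,\alpha}(\overline\B)$ \cite[Theorem 6.31]{GT}. This says that $L+2:\cC^{2,\alpha}(\Ss)\to\cC^{1,\alpha}(\Ss)$ is an isomorphism. The inclusion between these spaces is compact, so $L$ is Fredholm of index zero and its range is all of $\cC^{1,\alpha}_\perp(\Ss)$.
\end{proof}

\section{Solution of the nonlinear equation}\label{sec:nonlinear}

For $w\in\cC^{2,\alpha}_\perp(\Ss)$ define
\[
F(\eps,\tau,w)=\int_0^1N'(I+stk)[k]\,ds-c_0\ \in\ \cC^{1,\alpha}(\Ss).
\]
By Lemmas \ref{lem:N} and \ref{lem:k}, $F$ is $\cC^1$. For $\eps\neq0$ the integral is the quotient in \eqref{eq:goal}, so the equation to be solved is $F=0$. For $\eps=0$, \eqref{eq:k0} and \eqref{eq:var1} give
\[
F(0,\tau,w)=(n-2)Lw+\sigma N'(I)\big[|x+\tau|^{1-n}I\big]-c_0 .
\]
When $\tau=0$ the middle term is constant, by rotational symmetry. Since $L1=-1$, there is a constant $w_0$ with $F(0,0,w_0)=0$.

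The derivative of $|x+\tau|^{1-n}$ at $\tau=0$ is $\tau\mapsto(1-n)r^{-n}\la\tau,\theta\ra$. So by \eqref{eq:var2}, the differential of $F$ in $(\tau,w)$ at $(0,0,w_0)$ is
\begin{equation}\label{eq:DF}
(\tau,w)\longmapsto \frac{(n-1)(n-2)(n^2-1)}{2(2n-1)}\,\sigma\,\la\tau,\theta\ra+(n-2)Lw .
\end{equation}
Since $\sigma\neq0$, Lemma \ref{lem:L} shows that this is an isomorphism from $\R^n\times\cC^{2,\alpha}_\perp(\Ss)$ onto $V\oplus\cC^{1,\alpha}_\perp(\Ss)=\cC^{1,\alpha}(\Ss)$.

The implicit function theorem now provides a ball $\mathcal U$ about $(0,w_0)$ such that, for all small $\eps$, the equation $F=0$ has exactly one solution $(\tau_\rho,w_\rho)\in\mathcal U$. This solution is a $\cC^1$ function of $\eps$, it equals $(0,w_0)$ at $\eps=0$, and $D_{(\tau,w)}F$ is invertible at it. We let $X(\rho,\cdot)$ be the corresponding hypersurface \eqref{eq:X} and $K_\rho$ the compact set it bounds. Then $K_\rho$ is a critical capacitor with $\Lambda=C(\rho,\sigma,n)$.

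By \eqref{eq:k0} we have $F(0,\tau_\rho,w_\rho)=\cO(\eps^2)$. As $F(0,\cdot,\cdot)$ is a local diffeomorphism, $\tau_\rho=\cO(\rho^{-1})$. Hence $X(\rho,\theta)-\rho\theta$ is bounded.

\begin{rmk}
The value of $c_0$ only determines $w_0$, that is, the labelling of the leaves. The coefficient of $\sigma$ in \eqref{eq:DF} differs from the one in \cite[Section 5.2]{FMR}, but only its nonvanishing is used.
\end{rmk}

\section{The foliation}\label{sec:foliation}

The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
For $\rho_0$ large, $X$ is a smooth diffeomorphism from $(\rho_0,\infty)\times\Ss$ onto $M\setminus K_{\rho_0}$.
\end{prop}

\begin{proof}
Since $\rho\,\partial_\rho=-\frac12\eps\,\partial_\eps$ and $(\tau_\rho,w_\rho)$ is $\cC^1$ in $\eps$, \eqref{eq:X} gives
\[
\partial_\rho X=\theta+\cO(\eps).
\]
The Euclidean outer unit normal of $\partial K_\rho$ is $\theta+\cO(t)$. So for $\rho\geq\rho_0$ the hypersurfaces move outward with positive normal speed. Hence $X$ is a local $\cC^1$ diffeomorphism, and $K_\rho$ lies in the interior of $K_{\rho'}$ when $\rho<\rho'$. The sets $K_\rho$ vary continuously and exhaust $M$, so each point outside $K_{\rho_0}$ lies on exactly one leaf. Thus $X$ is a $\cC^1$ diffeomorphism.

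To pass from $\cC^1$ to $\cC^\infty$ we use Angenent's parameter trick \cite{A}, with rotations as parameters. Fix $\rho_1>\rho_0$, and let $\Psi_1$ and $X_1$ be the maps belonging to that leaf. The exterior of an embedding $\widetilde X$ that is $\cC^{2,\alpha}$-close to $X_1$ is parameterized by $\rho_1\Psi_1(x)+\chi(r)(\widetilde X-X_1)(\theta)$. This map varies only on a fixed compact set, and $g$ is smooth. So by Lemma \ref{lem:N}, the Neumann datum $\mathcal N(\widetilde X)\in\cC^{1,\alpha}(\Ss)$ of the potential of $\widetilde X$ is a smooth function of $\widetilde X$. For $A\in SO(n)$ consider the equation
\[
\mathcal N\big(\rho A(\tau+(1+tw)\theta)\big)-C(\rho,\sigma,n)=0 .
\]
For $A=I$ its left side is $\rho^{-n}F$. Hence it has a solution $(\tau,w)\in\mathcal U$ depending smoothly on $(A,\rho)$ near $(I,\rho_1)$. The resulting hypersurface is the one given by \eqref{eq:X} with parameters $(A\tau,w\circ A^{-1})$. These lie in $\mathcal U$, since we may use rotation invariant norms. By uniqueness, $\tau_\rho=A\tau$ and $w_\rho\circ A=w$. So $\tau_\rho$ and, for each fixed $\theta$, $w_\rho(A\theta)$ are smooth in $(A,\rho)$. Therefore $X$ is smooth.
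\end{proof}

\appendix
\section{The case $\sigma=0$}\label{sec:zero}

The obstruction is a flux identity of Pohozaev type for translations. Such identities are standard for constant mean curvature surfaces; see for instance \cite[Section 5]{QT}. We apply one to a conformal factor that is monotone in one direction outside a compact set.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Choose a smooth function $\psi\ge0$ on $\R$ with $\psi(s)=e^s$ for $s\le0$ and $\psi(s)=0$ for $s\ge1$. Choose also $\zeta\in\cC_c^\infty(\R^{n-1})$, nonnegative and not identically zero. Set
\[
f(y)=\psi(y_1)\,\zeta(y_2,\dots,y_n),\qquad g=(1+f)I,\qquad Q=[0,1]\times\operatorname{supp}\zeta .
\]
The function $f$ and all its derivatives decay exponentially, so \eqref{eq:metric} holds with $\sigma=0$. Outside $Q$ we have $\partial_1f\ge0$, with strict inequality on an unbounded open set.

Suppose that $u$ solves \eqref{eq:problem} for some $K\supset Q$. By Hopf's lemma, $\Lambda>0$. Put $a=(1+f)^{(n-2)/2}$ and $b=(1+f)^{n/2}$. In Euclidean terms,
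\[
\dv(a\nabla u)=0\ \text{ in }\R^n\setminus K,\qquad a|\nabla u|^2=\Lambda^2b\ \text{ on }\partial K .
\]
The vector field
\[
J=\big(a|\nabla u|^2+\Lambda^2(b-1)\big)e_1-2a\,\partial_1u\,\nabla u
\]
satisfies
\[
\dv J=|\nabla u|^2\,\partial_1a+\Lambda^2\,\partial_1b\ge0\quad\text{in }\R^n\setminus K,
\]
and this divergence is not identically zero.

On $\partial K$ the gradient of $u$ is parallel to the Euclidean unit normal $\nu$. Hence $\la J,\nu\ra=-\Lambda^2\nu_1$ there, and the flux of $J$ through $\partial K$ is zero. For large $|y|$, the function $|y|^{5/2-n}$ is a supersolution of $\dv(a\nabla\,\cdot\,)=0$. The maximum principle and the interior gradient estimate then give $|\nabla u|=\cO(|y|^{3/2-n})$. So the flux of $J$ through $|y|=R$ is $\cO(R^{2-n})$, which tends to zero. This contradicts the divergence theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

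\bibitem{EK} M. Eichmair and T. Koerber, \emph{Foliations of asymptotically flat manifolds by stable constant mean curvature spheres}, arXiv:2201.12081.

\bibitem{FM} M. M. Fall and I. A. Minlend, \emph{Serrin's over-determined problem on Riemannian manifolds}, arXiv:1406.0065.

\bibitem{FMR} M. M. Fall, I. A. Minlend and J. Ratzkin, \emph{Foliation of an asymptotically flat end by critical capacitors}, arXiv:2007.05323. All references are to the arXiv text.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HY} G. Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

\bibitem{J} J. L. Jauregui, \emph{ADM mass and the capacity-volume deficit at infinity}, arXiv:2002.08941.

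\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices: The Ginzburg--Landau Model}, Birkh\"auser, 2000.

\bibitem{QT} J. Qing and G. Tian, \emph{On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat 3-manifolds}, arXiv:math/0506005.

\bibitem{Ye} R. Ye, \emph{Foliation by constant mean curvature spheres on asymptotically flat manifolds}, arXiv:dg-ga/9709020.

\end{thebibliography}

\end{document}
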